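\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\MSIM}{\textup{\textsc{MSim}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bigOstar}{\mathcal{O}^*}
\newcommand{\frob}[1]{\|#1\|_F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{Graph Similarity and Forbidden Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{graph similarity} problem, in its matrix form $\MSIM$, asks for the
\emph{Frobenius distance}
\[
\dist(A,B):=\min_{\pi}\frob{A^\pi-B}
\]
between two symmetric $n\times n$ matrices, where $\pi$ permutes the rows and
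columns of $A$ simultaneously. Grohe, Rattan, and Woeginger showed that this
\textsf{NP}-hard problem can be solved in time $\bigOstar(n^{\bigO(kp^2)})$ when
the matrices are positive semidefinite of rank at most $k$ and one of them has
clustering number $p$.

We give a short combinatorial proof of their theorem. A solution is a word over
$p$ letters. Each linear dependence among the columns of $A$ whose coefficients
sum to zero forbids a pattern in the lexicographically first optimal word, and
few words avoid all these patterns. The algorithm finds the patterns by Gaussian
elimination and then builds the remaining words letter by letter. It needs no
eigenvectors, separating hyperplanes, perturbations, or linear programming. The
same proof applies to adjacency matrices of graphs with nonnegative weights,
which need not be semidefinite.
\end{abstract}

\section{Introduction}\label{sec:intro}

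An isomorphism test tells us whether two graphs can be aligned perfectly. When
they cannot, one would like to know how good the best alignment is. This question
is hard even on very restricted inputs, and exact polynomial time algorithms are
known in only a few cases. In this paper we revisit one such case, due to Grohe,
Rattan, and Woeginger~\cite{GRW}, and show that it has an elementary explanation.

\paragraph{Graph similarity.}
For an $n\times n$ matrix $A$ and a permutation $\pi\in S_n$, let $A^\pi$ be the
matrix with entries $A_{\pi(i)\pi(j)}$. The problem $\MSIM$ is to determine
\[
\dist(A,B):=\min_{\pi\in S_n}\frob{A^\pi-B}
\]
for given symmetric matrices $A$ and $B$, where $\frob{M}^2=\sum_{i,j}M_{ij}^2$.
Two weighted graphs are compared by taking their adjacency or Laplacian matrices
as the input. Expanding the square turns $\MSIM$ into a quadratic assignment
problem. The main theorem of~\cite{GRW} solves it in time
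$\bigOstar(n^{\bigO(kp^2)})$ if $A$ and $B$ are positive semidefinite of rank at
most $k$ and $B$ has \emph{clustering number} $p$, which amounts to $B$ having
$p$ distinct rows.

\paragraph{Previous Work.}
The proof in~\cite{GRW} is geometric. Spectral decompositions convert the input
into the problem of partitioning $n$ points in $\mathbb{R}^k$ into $p$ parts of
given sizes. A linearization of the convex objective shows that the parts of an
optimal partition are pairwise weakly separated by hyperplanes. The points are
then perturbed symbolically into general position~\cite{EM}, and each hyperplane
is moved until it contains $k$ of them. The algorithm guesses these hyperplanes
and branches over the points that lie on them.

The intermediate problem is a \emph{shaped partition problem}, so the theorem can
also be derived from earlier work on general convex objectives. The separation
property goes back to Barnes, Hoffman, and Rothblum~\cite{BHR}. Hwang, Onn, and
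Rothblum~\cite{HOR} made it algorithmic, also by perturbing the points and
enumerating hyperplanes. Onn and Rothblum~\cite{OR} gave another algorithm, which
lists the vertices of a zonotope built from the edge directions of a
transportation polytope and solves a linear optimization problem for each vertex.
Recent frameworks for low-rank optimization~\cite{HLL,Harary,SM} likewise
enumerate the cells of a hyperplane arrangement.

\paragraph{Shattering.}
Our tools come instead from the theory of VC dimension. That a linear dependence
rules out a sign pattern is the idea behind Radon's theorem~\cite{Radon} and
Dudley's bound on the VC dimension of a space of functions~\cite{Dudley}. That
missing patterns make a family small is the Sauer--Shelah
lemma~\cite{Sauer,Shelah}. We need its version for larger alphabets, due to
F\"uredi and Sali~\cite{FS}, and we include the short proof. Alon and
Onn~\cite{AO} have already counted separable partitions in spaces of finite VC
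dimension. Dahan, Grohe, Neuen, and Novotn\'y~\cite{DGNN} use VC dimension for a
different purpose, namely to approximate graph similarity by sampling.

\paragraph{Our results.}
We give a new, self-contained proof of the main theorem of~\cite{GRW}
(Theorem~\ref{thm:main}). The earlier algorithms search for geometric objects
that describe an optimal solution. We only list patterns that such a solution
must avoid, and these can be read off from the kernel of $A$. The key step
(Lemma~\ref{lem:structure}) is that a solution containing one of the patterns can
be improved by a single swap, either in value or, at equal value, in
lexicographic order. This step and the resulting algorithm are our contribution.
The swap takes the place of linearization and separation. As no hyperplane has to
be found, there is no geometric enumeration, and degenerate inputs need no
separate treatment.

The proof does not use convexity of the objective, only the sign of the
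second-order term of a swap. It therefore extends to adjacency matrices of graphs
with nonnegative weights (Corollary~\ref{cor:graphs}). For unconstrained $0$-$1$
quadratic programs of constant rank, sign conditions were used in place of
semidefiniteness by \c{C}ela, Klinz, and Meyer~\cite{CKM}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and call the elements $c=c_1\cdots c_t$ of $[p]^t$
\emph{words} of length $t$ over the \emph{letters} $1,\dots,p$. Input matrices
have rational entries, and $\bigOstar$ suppresses a polynomial in the length of
the input.

\paragraph{Matrices.}
The $i$th unit vector is $e_i$. A symmetric matrix $M$ is \emph{positive
semidefinite} (p.s.d.) if $z^TMz\ge0$ for all $z$. The only consequence we need
is the case $z=e_i-e_j$:
\begin{equation}\label{eq:psd}
M_{ii}-2M_{ij}+M_{jj}\ge0 .
\end{equation}

\paragraph{Clustering Number.}
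Write a symmetric matrix as $B=V\Gamma V^T$, where $\Gamma$ is the diagonal
matrix of its nonzero eigenvalues and $V$ has orthonormal columns. In~\cite{GRW},
the \emph{clustering number} of $B$ is defined as the number of distinct rows of
$V$. Since $B=V(\Gamma V^T)$ and $V=B(V\Gamma^{-1})$, two rows of $V$ agree
exactly when the same two rows of $B$ agree. Hence the clustering number is the
number of distinct rows of $B$.

\subsection{Shattering}

Let $C\subseteq[p]^t$ be nonempty and let $l<m$ be letters. A set $I\subseteq[t]$
is \emph{$(l,m)$-shattered} by $C$ if every map $I\to\{l,m\}$ is the restriction
of a word in $C$. Let $d_{lm}(C)$ be the largest size of such a set, and put
$d(C)=\sum_{l<m}d_{lm}(C)$.

\begin{lemma}[cf.\ F\"uredi and Sali~\cite{FS}]\label{lem:count}
Every nonempty $C\subseteq[p]^t$ satisfies $|C|\le(t+1)^{d(C)}$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$ we have $|C|=1$. Let $t\ge1$ and $d=d(C)$.
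Let $C'\subseteq[p]^{t-1}$ arise from $C$ by deleting the last letter of every
word, and let $C_{lm}$ consist of those $w\in C'$ for which both $wl$ and $wm$
lie in $C$. A word of $C'$ with $r$ extensions in $C$ lies in $\binom r2\ge r-1$
of the sets $C_{lm}$, so
\[
|C|\le|C'|+\sum_{l<m}|C_{lm}| .
\]
Whatever is shattered by $C'$, or by a subset of $C'$, is shattered by $C$ for
the same pair of letters. In particular $d(C')\le d$. Moreover, if $I$ is
$(l,m)$-shattered by $C_{lm}$, then $I\cup\{t\}$ is $(l,m)$-shattered by $C$.
Thus $C_{lm}\ne\emptyset$ implies both $d(C_{lm})\le d-1$ and $d_{lm}(C)\ge1$.
The latter holds for at most $d$ pairs $l<m$. By induction,
$|C|\le t^d+d\,t^{d-1}\le(t+1)^d$.
\end{proof}

\section{Algorithmic Results}\label{sec:algo}

This section proves the following theorem.

\begin{theorem}[Grohe, Rattan, and Woeginger~\cite{GRW}]\label{thm:main}
Let $A$ and $B$ be p.s.d.\ $n\times n$ matrices of rank at most $k$, where $B$
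has clustering number $p$. A permutation $\pi$ that minimizes $\frob{A^\pi-B}$
can be computed in time $\bigOstar(n^{\bigO(kp^2)})$.
\end{theorem}

We assume $k\ge1$ and $n\ge2$, since otherwise every permutation is optimal.
Section~\ref{subsec:reduce} restates the problem in terms of words.
Section~\ref{subsec:structure} defines the forbidden patterns and shows that some
optimal word avoids them. Section~\ref{subsec:algo} lists all words that do so.

\subsection{Reduction to Words}\label{subsec:reduce}

Label the distinct rows of $B$ by $1,\dots,p$ in order of first occurrence, and
let $b_i$ be the label of row $i$. As $B$ is symmetric, $B_{ij}=K_{b_ib_j}$,
where $K$ is the $p\times p$ principal submatrix of $B$ on the first occurrences.
A \emph{rearrangement} is a word $c\in[p]^n$ in which every letter appears as
often as it does in $b=b_1\cdots b_n$. We call a rearrangement \emph{optimal} if,
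among all rearrangements, it maximizes
\[
F(c)=\sum_{i,j\in[n]}A_{ij}K_{c_ic_j}.
\]

\begin{lemma}\label{lem:reduce}
If $c$ is an optimal rearrangement, then every permutation $\pi$ with
$c_{\pi(i)}=b_i$ for all $i$ minimizes $\frob{A^\pi-B}$.
\end{lemma}

This follows by expanding the square; see the appendix.

\subsection{Structure of Optimal Words}\label{subsec:structure}

For every set $I\subseteq[n]$ of size $k+2$, fix a nonzero vector
$x=x^I\in\mathbb{Q}^n$ that vanishes outside $I$ and satisfies
\begin{equation}\label{eq:kernel}
Ax=0,\qquad x_1+\dots+x_n=0 .
\end{equation}
It exists because this is a homogeneous system of rank at most $k+1$ in $k+2$
unknowns. Choose the sign of $x$ so that its first nonzero entry is positive, and
let
\[
P_I=\{i\mid x_i>0\},\qquad N_I=\{i\mid x_i<0\}.
\]
Both sets are nonempty, because the entries of $x$ sum to zero, and
$\min P_I<\min N_I$.

A word $c\in[p]^t$ with $t\le n$ contains a \emph{forbidden pattern} if there are
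a set $I\subseteq[t]$ of size $k+2$ and letters $l<m$ such that
\begin{equation}\label{eq:pattern}
c_i=m\ \text{ for all }i\in P_I
\qquad\text{and}\qquad
c_j=l\ \text{ for all }j\in N_I .
\end{equation}
Otherwise $c$ is \emph{admissible}. Prefixes of admissible words are admissible.

\begin{lemma}\label{lem:structure}
The lexicographically first optimal rearrangement is admissible.
\end{lemma}

We first record how $F$ changes under a swap.

\begin{claim}\label{clm:swap}
Let $c\in[p]^n$, let $l<m$ be letters, and let $y=Ag$, where
$g_h=K_{c_hm}-K_{c_hl}$ for $h\in[n]$. If $c_i=m$ and $c_j=l$, then the word $c'$
obtained by swapping the letters at $i$ and $j$ satisfies
\[
F(c')-F(c)=2(y_j-y_i)+(A_{ii}-2A_{ij}+A_{jj})(K_{ll}-2K_{lm}+K_{mm})
\ \ge\ 2(y_j-y_i).
\]
\end{claim}

The identity is a direct expansion, carried out in the appendix, and the
inequality follows from~\eqref{eq:psd}. Note that $y$ does not depend on $i$
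and $j$.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $c$ be this rearrangement, and suppose that \eqref{eq:pattern} holds for some
$I$ and $l<m$. Let $x=x^I$, and let $y=Ag$ be as in Claim~\ref{clm:swap}. No swap
increases $F$, so $y_j\le y_i$ for all $i\in P_I$ and $j\in N_I$. With
$\theta=\min_{i\in P_I}y_i$, it follows that $x_h(y_h-\theta)\ge0$ for every
$h\in[n]$. On the other hand, \eqref{eq:kernel} gives
\[
\sum_h x_h(y_h-\theta)=(Ax)^Tg-\theta\sum_h x_h=0 .
\]
Hence $y_h=\theta$ for all $h\in P_I\cup N_I$. Now swap the letters at
$i=\min P_I$ and $j=\min N_I$. Since $y_i=y_j$, the new rearrangement is again
optimal by Claim~\ref{clm:swap}. Since $i<j$ and the letter at $i$ drops from $m$
to $l$, it is lexicographically smaller than $c$, a contradiction.
\end{proof}

\subsection{The Algorithm}\label{subsec:algo}

It remains to list the admissible words, which we do one letter at a time.

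\begin{framed}
\noindent\textbf{Algorithm 1}

\medskip\hrule\medskip

\noindent\emph{Input:} Matrices $A$ and $B$ as in Theorem~\ref{thm:main}.\\
\emph{Output:} An optimal rearrangement.
\begin{enumerate}
\item Compute $b$ and $K$. For every $I\subseteq[n]$ of size $k+2$, compute $P_I$
and $N_I$ by Gaussian elimination.
\item Let $C_0$ contain only the empty word. For $t=1,\dots,n$, append each
letter to each word of $C_{t-1}$, and let $C_t$ be the set of results that are
admissible.
\item Among the rearrangements in $C_n$, return one with the largest value
of $F$.
\end{enumerate}
\end{framed}

\begin{claim}\label{clm:time}
Algorithm~1 returns an optimal rearrangement in time
$\bigOstar\bigl((n+1)^{(k+1)\binom p2+k+2}\bigr)$.
\end{claim}

\begin{proof}
Since prefixes of admissible words are admissible, $C_t$ is the set of all
admissible words of length $t$. By Lemma~\ref{lem:structure}, $C_n$ contains an
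optimal rearrangement. So the output is correct, and no $C_t$ is empty.

No set $I\subseteq[t]$ of size $k+2$ is $(l,m)$-shattered by $C_t$, because the
pattern~\eqref{eq:pattern} is missing. As subsets of shattered sets are
shattered, $d_{lm}(C_t)\le k+1$ for all $l<m$, and Lemma~\ref{lem:count} yields
\[
|C_t|\le(n+1)^{(k+1)\binom p2}.
\]
Step~1 solves at most $n^{k+2}$ linear systems. Round $t$ of Step~2 checks
$p\,|C_{t-1}|$ words against at most $n^{k+2}$ sets $I$. Step~3 evaluates $F$ at
most $|C_n|$ times. Each system, check, and evaluation takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~1 to obtain $c$, and let $\pi$ map the positions of each letter in
$b$ bijectively to its positions in $c$. By Claim~\ref{clm:time} and
Lemma~\ref{lem:reduce}, $\pi$ is optimal and is found in time
$\bigOstar(n^{\bigO(kp^2)})$.
\end{proof}

We never used the rank of $B$, and we used semidefiniteness only to see that the
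product in Claim~\ref{clm:swap} is nonnegative. If $A$ and $B$ are symmetric with
zero diagonal and nonnegative entries, then this product equals
$4A_{ij}K_{lm}\ge0$. The same proof therefore gives the following result.

\begin{corollary}\label{cor:graphs}
Let $A$ and $B$ be the adjacency matrices of two loopless undirected $n$-vertex
graphs with nonnegative edge weights. If $A$ has rank at most $k$ and $B$ has
clustering number $p$, then a permutation $\pi$ that minimizes $\frob{A^\pi-B}$
can be computed in time $\bigOstar(n^{\bigO(kp^2)})$.
\end{corollary}

Theorem~\ref{thm:main} itself does not cover these inputs, since a nonzero matrix
with zero diagonal is never p.s.d.

\section{Conclusion}

Each hypothesis of Theorem~\ref{thm:main} has one role in the proof. The
clustering number is the size of the alphabet, the rank of $A$ bounds the size of
the forbidden patterns, and semidefiniteness fixes the sign of one term in a
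swap. The exponent of our algorithm still grows quadratically with $p$. In
particular, we do not settle the question, raised in~\cite{GRW}, whether $\MSIM$
is tractable for p.s.d.\ matrices of bounded rank and arbitrary clustering
number.

\appendix
\section{Appendix}

\subsection*{Calculations for Section~\ref{sec:algo}}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Every permutation $\pi$ determines a rearrangement $c$ by $c_{\pi(i)}=b_i$, and
every rearrangement arises in this way. For such a pair,
$B_{ij}=K_{c_{\pi(i)}c_{\pi(j)}}$, and so
\[
\frob{A^\pi-B}^2
=\frob{A}^2+\frob{B}^2-2\sum_{i,j}A_{\pi(i)\pi(j)}B_{ij}
=\frob{A}^2+\frob{B}^2-2F(c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:swap}]
Let $X$ be the $n\times p$ matrix whose $h$th row is $e_{c_h}^T$, so that
$F(c)=\Tr(X^TAXK)$. The swap replaces $X$ by $X+uv^T$, where
$u=e_j-e_i\in\mathbb{Q}^n$ and $v=e_m-e_l\in\mathbb{Q}^p$. Since $A$ and $K$ are
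symmetric,
\[
F(c')-F(c)=2\,u^TAXKv+(u^TAu)(v^TKv).
\]
Here $XKv=g$, so the first term is $2u^Ty=2(y_j-y_i)$. The second term is the
product in the claim. Both of its factors are nonnegative by~\eqref{eq:psd},
because $K$ is a principal submatrix of $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO}
N.~Alon and S.~Onn.
Separable partitions.
\emph{Discrete Applied Mathematics}, 91:39--51, 1999.

\bibitem{BHR}
E.~R. Barnes, A.~J. Hoffman, and U.~G. Rothblum.
Optimal partitions having disjoint convex and conic hulls.
\emph{Mathematical Programming}, 54:69--86, 1992.

\bibitem{CKM}
E.~\c{C}ela, B.~Klinz, and C.~Meyer.
Polynomially solvable cases of the constant rank unconstrained quadratic 0-1
programming problem.
\emph{Journal of Combinatorial Optimization}, 12:187--215, 2006.

\bibitem{DGNN}
A.~Dahan, M.~Grohe, D.~Neuen, and T.~Novotn\'y.
Robust graph isomorphism, quadratic assignment and VC dimension.
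arXiv:2604.12584, 2026.

\bibitem{Dudley}
R.~M. Dudley.
Central limit theorems for empirical measures.
\emph{Annals of Probability}, 6:899--929, 1978.

\bibitem{EM}
H.~Edelsbrunner and E.~P. M\"ucke.
Simulation of simplicity: a technique to cope with degenerate cases in geometric
algorithms.
\emph{ACM Transactions on Graphics}, 9:66--104, 1990.

\bibitem{FS}
Z.~F\"uredi and A.~Sali.
Optimal multivalued shattering.
\emph{SIAM Journal on Discrete Mathematics}, 26:737--744, 2012. arXiv:1109.1748.

\bibitem{GRW}
M.~Grohe, G.~Rattan, and G.~J. Woeginger.
Graph similarity and approximate isomorphism.
arXiv:1802.08509, 2018.

\bibitem{HLL}
S.~Han, L.~Li, and Y.~Li.
A geometric perspective on polynomially solvable convex maximization.
arXiv:2604.27427, 2026.

\bibitem{Harary}
M.~Harary.
A Courcelle-type metatheorem for rank-bounded unconstrained binary optimization.
arXiv:2510.15168, 2025.

\bibitem{HOR}
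F.~K. Hwang, S.~Onn, and U.~G. Rothblum.
A polynomial time algorithm for shaped partition problems.
\emph{SIAM Journal on Optimization}, 10:70--81, 1999.

\bibitem{OR}
S.~Onn and U.~G. Rothblum.
Convex combinatorial optimization.
\emph{Discrete \& Computational Geometry}, 32:549--566, 2004.

\bibitem{Radon}
J.~Radon.
Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten.
\emph{Mathematische Annalen}, 83:113--115, 1921.

\bibitem{Sauer}
N.~Sauer.
On the density of families of sets.
\emph{Journal of Combinatorial Theory, Series A}, 13:145--147, 1972.

\bibitem{Shelah}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in
infinitary languages.
\emph{Pacific Journal of Mathematics}, 41:247--261, 1972.

\bibitem{SM}
M.~Soltanalian and A.~Mousavi.
The rank-collapse principle for quadratic optimization.
arXiv:2608.07828, 2026.

\end{thebibliography}

\end{document}
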